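\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NT}{\mathcal N_T}
\newcommand{\udens}{\overline{\mathrm{dens}}\,}
\newcommand{\ldens}{\underline{\mathrm{dens}}\,}

\title[Chaotic operators with prescribed cycles]
{Chaotic operators with prescribed cycles:\\ a short route to three counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Grivaux, Matheron and
Menet: on Hilbert space, and on every $\ell_p$ with $1\le p<\infty$, there are
chaotic operators which are
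\begin{enumerate}
\item[(i)] frequently hypercyclic but not ergodic;
\item[(ii)] $\mathcal U$-frequently hypercyclic but not frequently hypercyclic;
\item[(iii)] topologically mixing but not $\mathcal U$-frequently hypercyclic.
\end{enumerate}
The examples are three instances of one construction, and a single inequality
accounts for all the negative statements. A fourth instance is ergodic without
being ergodic in the Gaussian sense.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
For an operator on a separable Banach space, one has
\[
\text{ergodic}\ \Longrightarrow\ \text{frequently hypercyclic}\ \Longrightarrow\
\mathcal U\text{-frequently hypercyclic}.
\]
Weighted shifts on $c_0$ show that neither arrow can be reversed (\cite{BR},
\cite{GM}; see \cite{BGE} for simplified examples). On Hilbert space the matter
was settled by Grivaux, Matheron and Menet \cite{GMM}. They also showed that
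chaos and topological mixing together do not imply $\mathcal U$-frequent
hypercyclicity, which improved on Menet's example \cite{Me} of a chaotic operator
that is not $\mathcal U$-frequently hypercyclic. These three existence results
are the goal of the main construction of \cite{GMM}, and we reprove them in the
following form.

\begin{theorem}\label{main}
Let $X$ be $\ell_p$, $1\le p<\infty$, or $c_0$, with real or complex scalars.
There are chaotic operators $T_1,T_2,T_3$ on $X$ such that
\begin{enumerate}
\item[\rm(1)] $T_1$ is frequently hypercyclic, $c(T_1)\le 2/3$, and $T_1$ is not
ergodic;
\item[\rm(2)] $T_2$ is $\mathcal U$-frequently hypercyclic but not frequently
hypercyclic;
\item[\rm(3)] $T_3$ is topologically mixing, $c(T_3)=0$, and $T_3$ is not
$\mathcal U$-frequently hypercyclic.
\end{enumerate}
\end{theorem}

The proof in \cite[Sections 5 and 6]{GMM} combines general criteria based on
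periodic points, an inductive estimate for the densities of return sets, and a
separate study of three subclasses of the \emph{operators of C-type}. These
operators, or variants of them, also underlie later counterexamples such as
\cite{Me2} and \cite{BGMM}. In another direction, the recent preprint \cite{CDZ}
uses difference sets to obtain a backward shift on a lattice graph which is
$\mathcal U$-frequently hypercyclic but not frequently hypercyclic.

Our proof uses none of these results. It rests on three changes of approach.
\begin{itemize}
\item[-] We prescribe the periodic orbits of the operator rather than its matrix.
All its powers are then given by one formula, and the periods need not satisfy
any divisibility condition. This freedom makes mixing easy to arrange.
\item[-] The ($\mathcal U$-)frequently hypercyclic vector is built into the
operator, so no criterion is needed.
\item[-] To bound an arbitrary orbit from below up to time $N$, we look only at
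the largest coefficient which has been able to act by that time
(Lemma~\ref{key}). This replaces the inductive estimate.
\end{itemize}

The construction also recovers the remaining separation result of \cite{GMM},
which is obtained there by Baire category in a different class of operators.

\begin{theorem}\label{second}
With $X$ as above and complex scalars, there is a chaotic and ergodic operator
$T_4$ on $X$ whose unimodular eigenvalues are all roots of unity. If $X=\ell_2$,
then $T_4$ is not ergodic in the Gaussian sense.
\end{theorem}

Several ingredients are borrowed. The overall design is Menet's \cite{Me}: finite
weighted cycles, each weakly coupled to earlier ones, such that a cycle must
become large before it has much effect on the others. A cycle with two separate
regions of large norm already serves to prove (2) in \cite{GMM}. The proofs of
the criteria in \cite[Section 5]{GMM} contain the devices of subtracting the
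current partial sum from the next target, of repeating targets with bounded gaps,
and of deducing mixing from periodic points. Defining an operator by making an
orbit pass near chosen earlier vectors goes back to Read \cite{Re}.

We are concerned only with the existence statements. The results of \cite{GMM} on
typical properties and descriptive complexity, and its criteria for general
operators of C-type, are not reproved here.

\subsection{Background and notations}
Let $T$ be a bounded operator on $X$. For $x\in X$ and $V\subseteq X$, put
$\NT(x,V):=\{n\ge0;\ T^nx\in V\}$. The vector $x$ is \emph{hypercyclic},
\emph{$\mathcal U$-frequently hypercyclic} or \emph{frequently hypercyclic} if,
for all non-empty open $V$, this set is respectively non-empty, of positive upper
density, or of positive lower density. The same words apply to $T$ when such a
vector exists. Following \cite{GM}, for a hypercyclic $T$ we write
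\[
c(T):=\sup\bigl\{\udens\NT(x,B(0,1));\ x\text{ hypercyclic for }T\bigr\}.
\]
A \emph{chaotic} operator is a hypercyclic one whose periodic vectors are dense.
We call $T$ \emph{topologically mixing} if, for all non-empty open $U$ and $V$,
the set $T^n(U)$ meets $V$ for all large $n$. This implies hypercyclicity, by
Birkhoff's transitivity theorem. Finally, $T$ is \emph{ergodic} if it has an
ergodic invariant Borel probability measure with full support, and \emph{ergodic
in the Gaussian sense} if there is a Gaussian such measure. See \cite{BM} for
background. All intervals below are intervals of integers.

\subsection{Organization of the paper}
The operators are defined in Section~\ref{def}. Sections~\ref{yes} and~\ref{no}
give the positive and the negative properties in terms of four sequences of
lengths. In Section~\ref{ex} we choose these lengths and prove the two theorems.
Section~\ref{qu} contains a question.

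\section{Operators with prescribed cycles}\label{def}

\subsection{The blocks}
Throughout, the indices $l$ and $i$ run over the integers $\ge10$. The parameters
are integers $a_l,h_l,a'_l,h'_l$. We set $s_l:=a_l+h_l$ and
$m_l:=s_l+a'_l+h'_l$, and we always assume that
\begin{equation}\label{sizes}
a_l,\,h_l,\,a'_l,\,h'_l\ \ge\ l^4\qquad\text{and}\qquad m_l\le 4^{l^2}.
\end{equation}
The $l$-th \emph{block} is the cycle $\Z/m_l\Z$, identified with $[0,m_l)$. It is
cut into four consecutive arcs, of lengths $a_l,h_l,a'_l,h'_l$:
\[
\underbrace{[0,a_l)}_{\text{light}}\qquad
\underbrace{[a_l,s_l)}_{\text{heavy}}\qquad
\underbrace{[s_l,s_l+a'_l)}_{\text{light}}\qquad
\underbrace{[s_l+a'_l,m_l)}_{\text{heavy}}.
\]
For $j\in[0,m_l)$, let $d_l(j)$ be the least $d\ge0$ such that $j+d$ is heavy.
Let also
\[
\tau_l(j):=s_l-j\quad\text{if }j<s_l,\qquad\qquad
\tau_l(j):=m_l-j\quad\text{if }j\ge s_l.
\]
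Thus, moving forward from $j$, it takes $\tau_l(j)$ steps to leave the first
heavy arc that one meets. In particular, $\tau_l(j)>l^4$ when $j$ is light.

Label the canonical basis of $X$ as $(e_{l,j})$, with $l\ge10$ and
$j\in\Z/m_l\Z$, and put
\[
f_{l,j}:=2^{\,l^3-d_l(j)}\,e_{l,j},\qquad Sf_{l,j}:=f_{l,j+1}.
\]
Since $d_l(j)\le d_l(j+1)+1$, the operator $S$ is a weighted permutation of the
basis with $\|S\|\le2$. Each coordinate of $S^nx$ is a periodic function of $n$,
for any $x\in X$.

Let $E_l$ be the span of the vectors $e_{i,j}$ with $i<l$, so that $E_{10}=\{0\}$
and $\bigcup_lE_l=c_{00}$. Finally, set
\[
g_l:=f_{l,0},\qquad x_l:=\sum_{i<l}g_i\in E_l .
\]

\subsection{The operator}
Let $D=\{z_k;\ k\ge0\}$ be the dense set of finitely supported vectors with
coordinates in $\Q$ (in $\Q+\sqrt{-1}\,\Q$ for complex scalars). We define $T$ on
the spaces $E_l$ by induction.

Suppose that $T:E_l\to E_l$ is known, and let $2^k$ be the largest power of $2$
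dividing $l$. If $z_k\in E_l$ and $\sup_n\|T^nz_k\|\le l$, put $v_l:=z_k$;
otherwise put $v_l:=0$. Define $y_l\in E_l$ by one of the following two rules,
the same one being used for all $l$:
\[
\text{(A)}\quad y_l:=v_l-x_l,\qquad\qquad\text{(B)}\quad y_l:=v_l.
\]
Set
\[
u_{l,j}:=0\quad\text{for }0\le j<s_l,\qquad\qquad
u_{l,j}:=T^jy_l\quad\text{for }s_l\le j<m_l .
\]
The vectors $f_{l,j}+u_{l,j}$ form a basis of a complement of $E_l$ in $E_{l+1}$.
So we may extend $T$ to $E_{l+1}$ by requiring that
\begin{equation}\label{defT}
T(f_{l,j}+u_{l,j})=f_{l,j+1}+u_{l,j+1}\qquad(j\in\Z/m_l\Z).
\end{equation}
In words, the orbit of $g_l$ goes round the $l$-th block, and during the second
part of each turn it carries along the orbit of $y_l$.

\subsection{Basic facts}
By \eqref{defT}, $T$ permutes an algebraic basis of $c_{00}$ in finite cycles.
Hence \emph{every vector of $c_{00}$ is periodic}, and $T^{m_l}g_l=g_l$. It
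follows that $Y_l:=\sup_n\|T^ny_l\|$ is finite. It also follows that each
$v\in D$ has the following property:
\begin{equation}\label{prog}
v_l=v\text{ for all $l$ in some infinite arithmetic progression }L_v.
\end{equation}
Indeed, if $v=z_k$, then $v_l=v$ for all large odd multiples $l$ of $2^k$.
Moreover, induction on $l$ shows that $T(D\cap E_l)\subseteq D$, since $y_l\in D$
and $f_{l,j}\in D$.

Iterating \eqref{defT} gives
\begin{equation}\label{powers}
(T^n-S^n)f_{l,j}=u_{l,j+n}-T^nu_{l,j}.
\end{equation}
The next fact is read off from this formula and the definition of $u_{l,j}$.

\begin{fact}\label{error}
The vector $(T^n-S^n)f_{l,j}$ has norm at most $2Y_l$, depends periodically on
$n$, and vanishes for $0\le n<\tau_l(j)$.
\end{fact}

\begin{fact}\label{bounded}
We have
\begin{equation}\label{sum}
\sum_l m_l\,Y_l\,2^{-l^3}\le\frac14,
\end{equation}
and $T$ extends to a bounded operator on $X$.
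\end{fact}

\begin{proof}
We claim that $Y_l\le8\cdot2^{(l-1)^3}$. Suppose this holds for all $i<l$, so
that $Y_i\le2^{i^3}$. Since $T^ng_i=f_{i,n}+u_{i,n}$, the orbit of $g_i$ is then
bounded by $2\cdot2^{i^3}$. Under either rule we get
\[
Y_l\le l+2\sum_{i<l}2^{i^3}\le l+4\cdot2^{(l-1)^3}\le8\cdot2^{(l-1)^3},
\]
which proves the claim. By \eqref{sizes}, the $l$-th term of \eqref{sum} is
therefore at most $2^{-l^2+3l+2}\le2^{-l}$.

By Fact~\ref{error}, $(T-S)e_{l,j}=0$ unless $\tau_l(j)=1$. In that case $j$ is
heavy, so $\|(T-S)e_{l,j}\|\le2Y_l2^{-l^3}$. Hence
$\sum_{l,j}\|(T-S)e_{l,j}\|<\infty$, and $T-S$ is bounded.
\end{proof}

As its periodic vectors are dense, $T$ is chaotic whenever it is hypercyclic.

\section{How to come back often}\label{yes}

The positive results use only two portions of the orbit of $g_l$. Put
\[
I_l:=[0,\,a_l-2l^3],\qquad J_l:=[s_l,\,s_l+a'_l/2].
\]

\begin{fact}\label{windows}
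If $n\in I_l$, then $\|T^ng_l\|\le2^{-l}$. If $n\in J_l$, then
$\|T^ng_l-T^ny_l\|\le2^{-l}$; under rule (A), this reads
$\|T^nx_{l+1}-T^nv_l\|\le2^{-l}$.
\end{fact}

\begin{proof}
We have $T^ng_l=f_{l,n}$ on $I_l$ and $T^ng_l=f_{l,n}+T^ny_l$ on $J_l$. In both
cases $d_l(n)\ge2l^3$, so $\|f_{l,n}\|\le2^{-l^3}$.
\end{proof}

\begin{proposition}\label{fhc}
Use rule {\rm(A)}. Assume that $s_l\le2a'_l$ for all $l$, and that $a_i\ge4a'_l$
whenever $i>l$. Then $x:=\sum_lg_l$ is $\mathcal U$-frequently hypercyclic for
$T$. If moreover $K:=\sup_la'_{l+1}/a'_l$ is finite, then $x$ is frequently
hypercyclic.
\end{proposition}

\begin{proof}
The series converges, since $0\in I_l$. For $i>l$ we have
$2i^3\le i^4/4\le a_i/4$, so that
$J_l\subseteq[0,3a'_l)\subseteq[0,3a_i/4]\subseteq I_i$. Writing
$x=x_{l+1}+\sum_{i>l}g_i$, we deduce from Fact~\ref{windows} that
\[
\|T^nx-T^nv_l\|\le2^{1-l}\qquad\text{for all }n\in J_l.
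\]
Let $v\in D$ have period $q$, and let $\varepsilon>0$. For all large $l\in L_v$,
the set $A:=\NT(x,B(v,\varepsilon))$ contains every multiple of $q$ in $J_l$, and
hence
\[
\#\bigl(A\cap[0,3a'_l)\bigr)\ge a'_l/(3q).
\]
Thus $\udens A\ge1/(9q)$.

Now suppose that $K<\infty$, and let $t$ be the common difference of $L_v$. Given
a large $N$, take the largest $l\in L_v$ such that $3a'_l\le N$. Then
$N<3a'_{l+t}\le3K^ta'_l$, so $\ldens A\ge1/(9qK^t)$.
\end{proof}

\begin{proposition}\label{mix}
Use rule {\rm(B)}, and assume that $s_{l+1}-s_l=o(l^4)$. Then $T$ is
topologically mixing.
\end{proposition}

\begin{proof}
For each fixed $t$, we have $s_{l+t}\le s_l+a'_l/2$ when $l$ is large. Since
$s_l\to\infty$, the intervals $J_l$, with $l$ in any given infinite arithmetic
progression, therefore cover all large integers.

Let $w,v\in D$ have a common period $q$, and let $\varepsilon>0$. For $0\le r<q$,
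put $v^{(r)}:=T^{q-r}v-w\in D$. If $n\equiv r\pmod q$, then
$T^nv^{(r)}=v-T^nw$. If $n$ is also large enough, then by \eqref{prog} it lies in
some $J_l$ with $y_l=v^{(r)}$ and $2^{-l}<\varepsilon$. Fact~\ref{windows} now
gives
\[
\|g_l\|<\varepsilon\qquad\text{and}\qquad
\|T^n(w+g_l)-v\|=\|T^ng_l-T^ny_l\|<\varepsilon.
\]
So $T^n(B(w,\varepsilon))$ meets $B(v,\varepsilon)$ for all large $n$.
\end{proof}

\section{How not to come back often}\label{no}

\subsection{The main inequality}
Fix $x\in X$, write $x=\sum_{l,j}\xi_{l,j}f_{l,j}$, and put
\[
\alpha_{l,j}:=2^{l^3}|\xi_{l,j}|.
\]
Whenever $j+n$ is heavy, $\alpha_{l,j}$ is the modulus of the coordinate of
$S^nx$ on $e_{l,j+n}$. For $N\ge1$, let
\[
M_N:=\max\{\alpha_{l,j};\ \tau_l(j)\le N\}.
\]
This maximum exists. Indeed, if $l^4\ge N$ and $\tau_l(j)\le N$, then $j$ is
heavy, so that $\alpha_{l,j}$ is the modulus of a coordinate of $x$; and these
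coordinates tend to $0$.

The point of the following lemma is that, up to time $N$, all the couplings
between blocks taken together cannot cancel the coefficient which attains $M_N$.

\begin{lemma}\label{key}
For $0\le n\le N$, we have $\|T^nx-S^nx\|\le M_N/2$. Consequently, if the maximum
$M_N$ is attained at $(l,j)$, then
\[
\|T^nx\|\ge M_N/2\qquad\text{for all $0\le n\le N$ such that $j+n$ is heavy.}
\]
\end{lemma}

\begin{proof}
Consider the expansion
\begin{equation}\label{expansion}
T^nx-S^nx=\sum_{l,j}\xi_{l,j}\,(T^n-S^n)f_{l,j}.
\end{equation}
By Fact~\ref{error}, only the terms with $\tau_l(j)\le N$ can be non-zero, and
each of them has norm at most $2^{-l^3}M_N\cdot2Y_l$. The $l$-th block has $m_l$
terms, so \eqref{sum} gives the first assertion. In the situation of the second
one, a coordinate of $S^nx$ has modulus $M_N$, so $\|S^nx\|\ge M_N$.
\end{proof}

\subsection{From the inequality to densities}

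\begin{proposition}\label{dens}
Let $x$ be any hypercyclic vector for $T$, let $R>0$, and let
$A:=\NT(x,B(0,R))$.
\begin{enumerate}
\item[\rm(a)] We have
$\ldens A\le\limsup_l\,\max(a_l/h_l,\ a'_l/h'_l)$.
\item[\rm(b)] If $a_l=a'_l$ and $h_l=h'_l$ for all $l$, then
$\udens A\le\limsup_l\,2a_l/(2a_l+h_l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sequence $(M_N)$ is non-decreasing. If it were bounded, then
$(T^nx-S^nx)_n$ would be bounded by Lemma~\ref{key}. Each coordinate of $T^nx$
would then be bounded in $n$, which is impossible for a hypercyclic vector. So
$M_N\to\infty$.

Take $N$ so large that $M_N>\max(2R,\|x\|)$, and let $M_N$ be attained at
$(l,j)$. Then $j$ is light, because $\alpha_{l,j}>\|x\|$. Also, $l$ tends to
infinity with $N$, because each block is finite. By Lemma~\ref{key},
\[
n\in A\cap[0,N)\quad\Longrightarrow\quad j+n\text{ is light}.
\]
So it suffices to count the light terms of the path $j,j+1,\dots,j+N-1$ in the
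$l$-th block. This path starts in a light arc and, since $\tau:=\tau_l(j)\le N$,
it runs through the whole of the next heavy arc.

(a) The first $\tau$ terms are either at most $a_l$ light ones followed by $h_l$
heavy ones, or at most $a'_l$ light ones followed by $h'_l$ heavy ones. Hence
\[
\#(A\cap[0,\tau))/\tau\le\max(a_l/h_l,\ a'_l/h'_l).
\]
As $\tau>l^4$ tends to infinity with $N$, this proves (a).

(b) Suppose that the path makes $k\ge1$ complete passages through heavy arcs.
Then it has at least $kh_l$ heavy terms and at most $(k+1)a_l$ light terms. Hence
\[
\frac{\#(A\cap[0,N))}{N}\le\frac{(k+1)a_l}{(k+1)a_l+kh_l}\le\frac{2a_l}{2a_l+h_l}.
\]
This holds for every large $N$, which proves (b).
\end{proof}

\section{The examples}\label{ex}

The four operators are given by the table below. Each row satisfies \eqref{sizes}
for all $l\ge10$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc|c}
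 & a_l & h_l & a'_l & h'_l & \text{rule}\\ \hline
T_1 & 4^l & 4^l & 4^l & 4^l & \text{(A)}\\
T_2 & 2^{l^2} & l\,2^{l^2} & l\,2^{l^2} & l^2\,2^{l^2} & \text{(A)}\\
T_3 & l^4 & \lfloor l^{9/2}\rfloor & l^4 & \lfloor l^{9/2}\rfloor & \text{(B)}\\
T_4 & 4^l-3l^4 & l^4 & l^4 & l^4 & \text{(A)}
\end{array}
\]
We shall see that all four are hypercyclic, and therefore chaotic.

\subsection{Frequently hypercyclic, but not ergodic}
Proposition~\ref{fhc} applies to $T_1$ with $K=4$, so $T_1$ is frequently
hypercyclic. By Proposition~\ref{dens}(b), every hypercyclic vector visits every
ball $B(0,R)$ with upper density at most $2/3$. In particular, $c(T_1)\le2/3$.

Suppose that $T_1$ had an ergodic measure $\mu$ with full support, and choose $R$
such that $\mu(B(0,R))>2/3$. By the pointwise ergodic theorem, $\mu$-almost every
vector would be hypercyclic and would visit $B(0,R)$ with density $\mu(B(0,R))$.
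This is a contradiction.

\subsection{$\mathcal U$-frequently, but not frequently hypercyclic}
For $T_2$ we have $s_l\le2a'_l$, and $a_i\ge2^{2l+1}2^{l^2}\ge4a'_l$ when $i>l$.
So $T_2$ is $\mathcal U$-frequently hypercyclic by Proposition~\ref{fhc}. Since
$a_l/h_l=a'_l/h'_l=1/l$, Proposition~\ref{dens}(a) shows that every hypercyclic
vector visits $B(0,1)$ with lower density $0$. So $T_2$ is not frequently
hypercyclic.

\subsection{Mixing, but not $\mathcal U$-frequently hypercyclic}
For $T_3$ we have $s_{l+1}-s_l=O(l^{7/2})$, so $T_3$ is topologically mixing by
Proposition~\ref{mix}. Since $a_l/h_l\to0$, Proposition~\ref{dens}(b) gives
$c(T_3)=0$. So $T_3$ is not $\mathcal U$-frequently hypercyclic.

\smallskip
This completes the proof of Theorem~\ref{main}.\qed

\subsection{Ergodic, but with few eigenvalues}
We now prove Theorem~\ref{second}. Write $T:=T_4$, and note that $m_l=4^l$.

\smallskip\noindent
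\textbf{Part 1.} \emph{The operator $T$ is ergodic, and hence hypercyclic.}

Let $\mathbb P$ be the Haar probability measure on the $2$-adic integers. It is
ergodic for the odometer $\omega\mapsto\omega+1$. Let $\omega_l\in[0,4^l)$ be the
residue of $\omega$ modulo $4^l$, and put
\[
\Phi(\omega):=\sum_lT^{\omega_l}g_l.
\]
The complement of $I_l$ in $[0,4^l)$ is an interval with at most $4l^4$ elements.
By the Borel--Cantelli lemma, almost surely $\omega_l\in I_l$ for all large $l$,
and then the series converges by Fact~\ref{windows}. Since $T^{4^l}g_l=g_l$, we
have $T\Phi(\omega)=\Phi(\omega+1)$ almost surely. So the law of $\Phi$ is an
ergodic invariant measure for $T$.

To see that it has full support, fix $v\in D$. Take a large $l\in L_v$, and
$n\in J_l$ such that $T^nv=v$. Conditionally on $\omega_l=n$, the residue
$\omega_i$ with $i>l$ is uniform among the $4^{i-l}$ elements of $[0,4^i)$
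congruent to $n$ modulo $4^l$. At most $4i^44^{-l}+1$ of these lie outside $I_i$.
For large $l$, it follows that
\[
\mathbb P\bigl(\omega_i\notin I_i\text{ for some }i>l\ \big|\ \omega_l=n\bigr)
\le\sum_{i>l}\bigl(4i^44^{-i}+4^{l-i}\bigr)<1.
\]
Thus, with positive probability, $\omega_l=n$ and $\omega_i\in I_i$ for all
$i>l$. On this event $\Phi(\omega)=T^nx_{l+1}+\sum_{i>l}T^{\omega_i}g_i$, and
Fact~\ref{windows} gives $\|\Phi(\omega)-v\|\le2^{1-l}$.

\smallskip\noindent
\textbf{Part 2.} \emph{Every unimodular eigenvalue of $T$ is a root of unity.}

Let $Tx=\lambda x$, with $x\ne0$ and $|\lambda|=1$. Lemma~\ref{key}, applied with
$n=\tau_l(j)-1$, gives $M_N\le2\|x\|$ for every $N$. So the numbers
$\alpha_{l,j}$ are bounded. By Fact~\ref{error} and \eqref{sum}, the series
\eqref{expansion} then converges uniformly in $n$, and its terms are periodic in
$n$. Hence each coordinate of $T^nx=\lambda^nx$, as a function of $n$, is a
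uniform limit of periodic sequences. In particular, $(\lambda^n)$ is uniformly
within $1/2$ of a sequence of some period $q$. Then $|\lambda^{kq}-1|\le1$ for
all $k\ge0$, which forces $\lambda^q=1$.

\smallskip
Finally, an operator on a complex separable Hilbert space which is ergodic in the
Gaussian sense has uncountably many unimodular eigenvalues (see \cite{BG} and
\cite[Chapter 5]{BM}). This gives the last assertion of
Theorem~\ref{second}.\qed

\section{A question}\label{qu}

The particular space $X$ matters in our argument only through the boundedness of
the cyclic shift $S$, which can fail for a general unconditional basis. On the
other hand, every complex Banach space with an unconditional basis carries a
chaotic and frequently hypercyclic operator \cite{DFGP}. This suggests the
following special case of a question asked in \cite{GMM}.

\begin{question}
Does Theorem~\ref{main} hold on every infinite-dimensional complex Banach space
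with an unconditional basis?
\end{question}

\end{document}
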